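\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[A short proof of Cheltsov's theorem]{A short proof of Cheltsov's theorem on points in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{The ground field is $\mathbb{C}$. Curves are reduced and of pure dimension one, and they may be singular or reducible.}

\begin{document}

\begin{abstract}
We give a short elementary proof of a sharp form of Cheltsov's theorem: a set of fewer than $\lambda m$ points in $\mathbb{P}^{n}$, with at most $\lambda k$ points on each curve of degree $k$, imposes independent conditions on forms of degree $\lambda+m-3$.
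\end{abstract}

\maketitle

\section{Introduction.}
\label{section:intro}

Fix $n\geqslant 2$. A finite set $\Sigma\subset\mathbb{P}^{n}$ imposes \emph{independent conditions} on forms of degree $\xi$ if the evaluations at its points are linearly independent functionals on the space of these forms, that is, if $h^{1}(\mathcal{I}_{\Sigma}(\xi))=0$. The same then holds in every larger degree, as one sees by multiplying by a linear form with no zero on $\Sigma$.

Our purpose is to give a self-contained proof of the theorem below. It is carried out in Section~\ref{section:main}, with one lemma left to Section~\ref{section:extra}.

\begin{theorem}
\label{theorem:main}
Let $\lambda\geqslant 2$ and $m\geqslant 1$ be integers. Assume that $|\Sigma|<\lambda m$, and that every curve of degree $k<\min\{\lambda,m\}$ contains at most $\lambda k$ points of $\Sigma$. Then $h^{1}(\mathcal{I}_{\Sigma}(\xi))=0$ for all $\xi\geqslant\lambda+m-3$.
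\end{theorem}

This contains the three cases of the main theorem of \cite{Ch09}. In the first case one rounding has to be corrected when $\lambda$ is odd (see Remark~\ref{remark:rounding}).

\begin{theorem}[Cheltsov]
\label{theorem:Cheltsov}
Let $\lambda\geqslant 2$ be an integer such that, for all $k$, every curve of degree $k$ contains at most $\lambda k$ points of $\Sigma$. Then $h^{1}(\mathcal{I}_{\Sigma}(\xi))=0$ in each of the following cases, where $\mu$ denotes a rational number:
\begin{enumerate}
\item $\xi=\lceil 3\lambda/2-3\rceil$ and $|\Sigma|<\lambda\lceil\lambda/2\rceil$;
\item $\xi=\lfloor 3\mu-3\rfloor$, $|\Sigma|\leqslant\lambda\mu$ and $\lfloor3\mu\rfloor-\mu-2\geqslant\lambda\geqslant\mu$;
\item $\xi=\lfloor n\mu\rfloor$, $|\Sigma|\leqslant\lambda\mu$ and $(n-1)\mu\geqslant\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) put $m=\lceil\lambda/2\rceil$, so that $\xi=\lambda+m-3$. In the other cases $\mu>0$, and we put $m=\lfloor\mu\rfloor+1$. Then $\xi\geqslant\lambda+\mu-1\geqslant\lambda+m-2$ in case (2), and $\xi\geqslant\lfloor\lambda+\mu\rfloor=\lambda+m-1$ in case (3). We always have $|\Sigma|<\lambda m$, so Theorem~\ref{theorem:main} applies.
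\end{proof}

The hypothesis on curves holds whenever $\Sigma$ is the common zero set of some forms of degree $\lambda$. Indeed, a general linear combination of these forms vanishes on no component of a given curve, and B\'ezout's theorem gives the bound.

\begin{example}
\label{example:grid}
Let $m\leqslant\lambda$, and let $\Sigma\subset\mathbb{C}^{2}\subset\mathbb{P}^{2}$ consist of the $\lambda m$ integer points $(a,b)$ with $0\leqslant a<\lambda$ and $0\leqslant b<m$. This set is cut out by forms of degree $\lambda$. Taking finite differences in each variable, we get
$$
\sum_{(a,b)\in\Sigma}(-1)^{a+b}\binom{\lambda-1}{a}\binom{m-1}{b}f(a,b)=0
$$
for every polynomial $f$ of degree at most $\lambda+m-3$. So the bound on $|\Sigma|$ in Theorem~\ref{theorem:main} is sharp for all $m\leqslant\lambda$.
\end{example}

\begin{remark}
\label{remark:rounding}
Case (1) is printed in \cite{Ch09} with $\xi=\lfloor 3\lambda/2-3\rfloor$. For even $\lambda$ this is the statement above. For odd $\lambda$ it is false by Example~\ref{example:grid} with $m=\lfloor\lambda/2\rfloor$; when $\lambda=3$, it would say that three collinear points impose independent conditions on linear forms. What is proved in \cite[Section~2]{Ch09} and applied there to double solids has $\lambda=2r-1$ and $\xi=3r-4$, which agrees with our version. In the printed degree, Theorem~\ref{theorem:main} gives the vanishing for $|\Sigma|<\lambda\lfloor\lambda/2\rfloor$, which is the best possible bound.
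\end{remark}

The motivation comes from nodal threefolds. Let $X$ be a double cover of $\mathbb{P}^{3}$ whose branch surface $S$ is nodal of degree $2r\geqslant 4$, and let $Y\subset\mathbb{P}^{4}$ be a nodal hypersurface of degree $d\geqslant 3$. Then $X$ is factorial exactly when $\mathrm{Sing}(S)$ imposes independent conditions on forms of degree $3r-4$, and $Y$ is factorial exactly when $\mathrm{Sing}(Y)$ does so in degree $2d-5$ (see \cite{Di90} and \cite[Section~1]{Ch09}).

\begin{corollary}
\label{corollary:factorial}
If $|\mathrm{Sing}(S)|<(2r-1)r$, then $X$ is factorial. If $|\mathrm{Sing}(Y)|<(d-1)^{2}$, then $Y$ is factorial.
\end{corollary}

\begin{proof}
The nodes are cut out by the partial derivatives of the defining equation. Use Theorem~\ref{theorem:main} with $(\lambda,m)=(2r-1,r)$ and with $(\lambda,m)=(d-1,d-1)$.
\end{proof}

The first assertion is from \cite{Ch09}. The second appears there as a conjecture and is proved in \cite{Ch10}, together with the case $m=\lambda$ of Theorem~\ref{theorem:main}. Both papers project $\Sigma$ to $\mathbb{P}^{3}$ and then to $\mathbb{P}^{2}$, split it into pieces, and treat the pieces by the theorems of Davis--Geramita \cite{DaGe88}, Davis--Geramita--Orecchia \cite{DaGeOr85} and Eisenbud--Koh \cite{EiKo89}.

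Kloosterman \cite{Kl22} found a shorter proof of Corollary~\ref{corollary:factorial}, based on Macaulay's growth theorem and Gotzmann's persistence theorem. It uses that the nodes are cut out by forms of degree $\lambda$, which is stronger than the hypothesis on curves. We count points as he does, by bounding the differences $h_{j}$ of the Hilbert function from below.

The count leads to an equality $h_{d}=h_{d+1}\leqslant d$. Such an equality is known to produce a one-dimensional base locus. This is due to Davis \cite{Da85} in the plane, and to Bigatti, Geramita and Migliore \cite[Theorem~3.6]{BiGeMi94} in general, again through Gotzmann's results. Wang \cite[Lemma~5.6]{Wa26} removes the isolated points of such a locus by Castelnuovo--Mumford regularity and the Cayley--Bacharach property. So the statement of our Lemma~\ref{lemma:curve} follows from earlier work.

The simplification lies in the proof of that lemma. We write down the coordinate ring of the curve as the cokernel of a matrix over $\mathbb{C}[t]$, and the Cayley--Bacharach property shows at once that this cokernel is free. None of the theorems just named is used, there is no projection or splitting into pieces, and all $n$, $\lambda$ and $m$ are treated together. The idea of building a quotient ring from commuting multiplication operators is taken from the zero-dimensional setting of \cite{Mo99} and \cite{LaMo09}.

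\section{Main result.}
\label{section:main}

Let $\xi\geqslant 0$ be an integer. A non-empty finite set $\Gamma\subset\mathbb{P}^{n}$ has the \emph{Cayley--Bacharach property} $\mathrm{CB}(\xi)$ if no form of degree $\xi$ is non-zero at exactly one point of $\Gamma$. We derive Theorem~\ref{theorem:main} from a statement about such sets.

\begin{proposition}
\label{proposition:CB}
Let $\Gamma$ satisfy $\mathrm{CB}(\xi)$, and let $m$ be a positive integer with $|\Gamma|<m(\xi+3-m)$. Then there is a positive integer $k<\min\{m,\xi+3-m\}$ such that $|\Gamma|\geqslant k(\xi+3-k)$ and $\Gamma$ lies on a curve of degree at most $k$.
\end{proposition}

In particular, $\Gamma$ lies on a curve of degree less than $m$, which answers Question~1.1 of Picoco \cite{Pi22}. This conclusion is proved in \cite[Lemma~2.5]{LoPi95} for $n=2$ and in \cite{Pi22} for $m\leqslant 5$. An asymptotic version is given in \cite{Ba24}.

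\begin{proof}[Proof of Theorem~\ref{theorem:main}]
It suffices to take $\xi=\lambda+m-3$. Suppose that the evaluations at the points of $\Sigma$ satisfy a non-trivial linear relation on forms of degree $\xi$. The points with non-zero coefficients form a set $\Gamma$ that satisfies $\mathrm{CB}(\xi)$, and $|\Gamma|<\lambda m=m(\xi+3-m)$. By Proposition~\ref{proposition:CB}, for some $k<\min\{\lambda,m\}$ a curve of degree at most $k$ contains at least $k(\lambda+m-k)>\lambda k$ points of $\Sigma$. This contradicts the hypothesis.
\end{proof}

We turn to Proposition~\ref{proposition:CB}. Choose an affine chart $\mathbb{C}^{n}\supset\Gamma$, with coordinate ring $R=\mathbb{C}[x_{1},\ldots,x_{n}]$. From now on a linear form is a linear combination of $x_{1},\ldots,x_{n}$. Let $R_{\leqslant j}$ be the space of polynomials of degree at most $j$, and let $V_{j}$ be its image in the algebra $\mathbb{C}^{\Gamma}$ of functions on $\Gamma$. Put $V_{-1}=0$ and
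$$
h_{j}=\dim V_{j}/V_{j-1}.
$$
Since $V_{j}=\mathbb{C}^{\Gamma}$ for large $j$, we have $\sum_{j\geqslant 0}h_{j}=|\Gamma|$.

The property $\mathrm{CB}(\xi)$ says that no function in $V_{\xi}$ is non-zero at exactly one point. It follows that $h_{\xi+1}\geqslant 1$, for otherwise $V_{\xi}$ would be stable under multiplication by $R$, and hence equal to $\mathbb{C}^{\Gamma}$.

\begin{lemma}
\label{lemma:general-form}
Let $d\geqslant 0$ and $h_{d}\leqslant d$. Then a general linear form $x$ satisfies $V_{j}=V_{j-1}+xV_{j-1}$ for all $j\geqslant d$. In particular, $h_{d}\geqslant h_{d+1}\geqslant h_{d+2}\geqslant\cdots$.
\end{lemma}

The short proof of this known fact is given in Section~\ref{section:extra}.

Replacing $m$ by $\xi+3-m$ if necessary, we assume that $2m\leqslant\xi+3$. Let $k$ be the largest integer in $\{1,\ldots,m\}$ such that
\begin{equation}
\label{equation:tail}
h_{\xi+2-i}\geqslant i\quad\text{for } i=1,\ldots,k.
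\end{equation}
It exists because $h_{\xi+1}\geqslant 1$. Put $d=\xi+1-k$, so that $d\leqslant\xi$ and $h_{d+1}\geqslant k$.

\begin{lemma}
\label{lemma:count}
We have $|\Gamma|\geqslant k(\xi+3-k)$, $k<m$ and $h_{d}=h_{d+1}=k\leqslant d$.
\end{lemma}

\begin{proof}
Let $0\leqslant j\leqslant d+1$. Either $h_{j}\geqslant j+1$, or Lemma~\ref{lemma:general-form} gives $h_{j}\geqslant h_{d+1}\geqslant k$. Together with \eqref{equation:tail}, this bounds $h_{0},\ldots,h_{\xi+1}$ from below, term by term, by
$$
1,\,2,\,\ldots,\,k-1,\,\underbrace{k,\,\ldots,\,k}_{\xi+4-2k},\,k-1,\,\ldots,\,2,\,1.
$$
These numbers add up to $k(\xi+3-k)$, which proves the first inequality. Since $|\Gamma|<m(\xi+3-m)$, we get $k<m$. Hence $2k+2\leqslant\xi+3$, that is, $k\leqslant d$. The maximality of $k$ gives $h_{d}\leqslant k$, so $k\leqslant h_{d+1}\leqslant h_{d}\leqslant k$ by Lemma~\ref{lemma:general-form}.
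\end{proof}

It remains to construct the curve.

\begin{lemma}
\label{lemma:curve}
The set $\Gamma$ lies on a curve of degree at most $k$.
\end{lemma}

\begin{proof}
Take a general linear form $x$. It has distinct values at the points of $\Gamma$, and Lemma~\ref{lemma:general-form} gives
\begin{equation}
\label{equation:generation}
V_{d}=V_{d-1}+xV_{d-1},\qquad V_{d+1}=V_{d}+xV_{d}.
\end{equation}
Let $t$ be a new variable, and write $V_{j}[t]=V_{j}\otimes\mathbb{C}[t]$. For $j=d$ and $j=d+1$ consider the $\mathbb{C}[t]$-module
$$
M_{j}=V_{j}[t]\big/(t-x)V_{j-1}[t].
$$
For every $c\in\mathbb{C}$ the map $c-x\colon V_{j-1}\to V_{j}$ is injective, because a function in its kernel lies in $V_{\xi}$ and is non-zero at no more than one point. Thus the matrix of $t-x$ has full column rank at every value of $t$, and the diagonal entries of its Smith normal form are non-zero constants. So $M_{j}$ is \emph{free} of rank $h_{j}=k$.

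Put $M=M_{d+1}$, and denote by $\overline{v}\in M$ the class of $v\in V_{d+1}$. We have $\overline{xv}=t\,\overline{v}$ for $v\in V_{d}$. By \eqref{equation:generation}, the classes of the elements of $V_{d-1}$ generate $M$ over $\mathbb{C}[t]$. In particular, the map $\iota\colon M_{d}\to M$ induced by the inclusion $V_{d}\subset V_{d+1}$ is surjective. Both modules are free of rank $k$, so $\iota$ is an isomorphism.

Multiplication by a linear form $y$ also induces a map $M_{d}\to M$. Composing it with $\iota^{-1}$, we obtain a $\mathbb{C}[t]$-linear endomorphism $T_{y}$ of $M$. It depends linearly on $y$, and
$$
T_{y}\overline{v}=\overline{yv}\quad\text{for } v\in V_{d}.
$$
For $v\in V_{d-1}$ and linear forms $y$, $z$ we get $T_{y}T_{z}\overline{v}=\overline{yzv}=T_{z}T_{y}\overline{v}$ and $T_{x}\overline{v}=t\,\overline{v}$. These classes generate $M$, so the operators $T_{y}$ commute and $T_{x}=t$. They make $M$ an $R$-module on which $x$ acts as $t$, and $R_{\leqslant j}\cdot\overline{1}=\overline{V_{j}}$ for $j\leqslant d$. Therefore $\overline{1}$ generates $M$ over $R$, and
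$$
M\cong R/J,
$$
where $J$ is the annihilator of $\overline{1}$. Let $C\subset\mathbb{P}^{n}$ be the closure of the zero set of $J$, with the reduced structure. We check that $C$ is the required curve.

First, $C$ contains $\Gamma$. The substitution $t=x$ defines a map $M\to\mathbb{C}^{\Gamma}$ that sends $t^{i}\overline{v}$ to $x^{i}v$. For $v\in V_{d}$ it sends $T_{y}(t^{i}\overline{v})=t^{i}\overline{yv}$ to $yx^{i}v$, so it is $R$-linear. It takes $\overline{1}$ to the constant function $1$, and hence $J$ vanishes on $\Gamma$.

Second, $C$ has no isolated points. Such a point would give a non-zero direct factor of $R/J$ of finite dimension over $\mathbb{C}$. This factor would be killed by a non-zero polynomial in $x$, whereas $M$ is free over $\mathbb{C}[x]$.

Finally, put $F_{j}=R_{\leqslant j}\cdot\overline{1}$. Then $\dim F_{d}/F_{d-1}\leqslant h_{d}=k$, and $F_{d}=F_{d-1}+xF_{d-1}$ by \eqref{equation:generation}. Multiplying by $R_{\leqslant j-d}$, we get $F_{j}=F_{j-1}+xF_{j-1}$ for all $j\geqslant d$. So $\dim F_{j}/F_{j-1}$ does not increase for $j\geqslant d$, and the Hilbert function of $C$ satisfies
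$$
H_{C}(j)\leqslant\dim F_{j}\leqslant kj+O(1).
$$
As $C$ is non-empty and has no isolated points, it is a curve of degree at most $k$.
\end{proof}

Lemmas~\ref{lemma:count} and~\ref{lemma:curve} prove Proposition~\ref{proposition:CB}.

\section{Auxiliary result.}
\label{section:extra}

Lemma~\ref{lemma:general-form} is the simplest case of a theorem of Eakin and Sathaye \cite{EaSa76}, and also of Green's hyperplane restriction theorem \cite{Gr89}; see \cite{Ca05} for the relation between the two. Over $\mathbb{C}$ it can be checked directly.

\begin{proof}[Proof of Lemma~\ref{lemma:general-form}]
We have $d\geqslant 1$, since $h_{0}=1$. Put $G_{j}=V_{j}/V_{j-1}$, so that $G=\bigoplus_{j}G_{j}$ is a graded quotient of $R$. It is enough to show that $G_{d}=xG_{d-1}$ for general $x$, because multiplying by $G_{j-d}$ then gives $G_{j}=xG_{j-1}$ for all $j\geqslant d$.

Fix a linear form $y$, and let $U_{y}$ be the set of linear forms $x$ such that $y^{d}\in xG_{d-1}$. It is constructible, being a projection of the closed set of pairs $(x,g)$ with $g\in G_{d-1}$ and $xg=y^{d}$.

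Let $x$ be any linear form. Since $\dim G_{d}\leqslant d$, the $d+1$ elements $x^{i}y^{d-i}$ are linearly dependent in $G_{d}$. Thus $f(x,y)=0$ in $G$ for a non-zero binary form $f$ of degree $d$. We have $f(x,y)\equiv f(c,1)y^{d}$ modulo $x-cy$, so $x-cy\in U_{y}$ for all but finitely many $c\in\mathbb{C}$. Hence $x$ lies in the closure of $U_{y}$. So $U_{y}$ is dense, and it contains a non-empty Zariski open set.

The space $G_{d}$ is spanned by finitely many $d$-th powers $y_{1}^{d},\ldots,y_{s}^{d}$ of linear forms. A general $x$ belongs to every $U_{y_{i}}$, and then $G_{d}=xG_{d-1}$.
\end{proof}

\end{document}
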